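\documentclass[11pt,letterpaper]{article}

\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\setlist{itemsep=2pt, topsep=4pt, parsep=0pt}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\est}{\mathsf{est}}

\title{Directed Multiple Source Replacement Paths by Counting BFS Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{multiple source replacement paths} (MSRP) problem takes a graph with $n$ vertices, $m$ edges and $\sigma$ sources, and asks for the distance from every source to every vertex after the failure of any one edge.
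Harada and Izumi (2026) solved it on unweighted directed graphs in randomized $\tilde{O}(m\sqrt{\sigma n} + \sigma n^2)$ time.\footnote{Throughout, $\tilde{O}(\cdot)$ hides factors polylogarithmic in $n$.}
We give a simpler proof of their theorem, with the worst-case bound $O(m\sqrt{\sigma n \log n} + \sigma n^2)$.

Take the $n$ breadth-first search (BFS) trees of the intact graph, and call the number of them that contain an edge its \emph{load}.
The loads sum to at most $n^2$.
We show that an edge of load $\ell$ is needed as a replacement only for failures within distance $\ell$ of its head.
The algorithm estimates the loads from one uniform sample of trees and then, for each source and failure, runs BFS on the edges that may be needed.
It uses no auxiliary graph, no hierarchy of landmarks, and no distinction between near and far failures.
\end{abstract}

\section{Introduction}

\subsection{Background and Our Result}

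Let $G = (V, E)$ be an unweighted directed graph with $n$ vertices and $m$ edges, and write $G \setminus e$ for $G$ with the edge $e$ deleted.
The \emph{replacement paths} problem asks for the distance between two given vertices in each of the graphs $G \setminus e$.
Repeating BFS for every edge of a shortest path costs $O(mn)$ time.
Roditty and Zwick~\cite{RZ12} lowered this to $\tilde{O}(m\sqrt{n})$ with a \emph{combinatorial} algorithm, that is, one without fast matrix multiplication.
For one source and all terminals, the bound $\tilde{O}(m\sqrt{n} + n^2)$ is due to Chechik and Cohen~\cite{CC19} for undirected graphs and to Chechik and Magen~\cite{CM20} for directed graphs.
Our subject is the version with several sources, posed by Gupta, Jain, and Modi~\cite{GJM20}.

\begin{center}
\fbox{\parbox{0.95\textwidth}{
\textbf{Multiple Source Replacement Paths Problem (MSRP)}

\textbf{Input:} $G = (V, E)$ and sources $S \subseteq V$, where $|S| = \sigma$.

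\textbf{Output:} $\dist_{G \setminus e}(s, t)$ for all $s \in S$, $t \in V$, and $e \in E$.
}}
\end{center}

A failure outside a fixed BFS tree of $s$ changes no distance from $s$.
As usual, the output therefore lists the failure-free distances and the distances for failed tree edges, which is $O(\sigma n^2)$ numbers.

Gupta et al.\ solved undirected MSRP in $\tilde{O}(m\sqrt{\sigma n} + \sigma n^2)$ time.
They also showed that the first term is essentially optimal for combinatorial algorithms, under the combinatorial Boolean matrix multiplication conjecture.
Harada and Izumi~\cite[Theorem~1]{HI26} obtained the same running time on directed graphs, with one-sided error.
We reprove their theorem in the following slightly sharper form (see Table~\ref{tab:results}).

\begin{theorem}\label{thm:main}
For every constant $c > 0$, MSRP on unweighted directed graphs has a randomized combinatorial algorithm with worst-case running time $O(m\sqrt{\sigma n \log n} + \sigma n^2)$.
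No reported value is ever below the true distance, and with probability at least $1 - n^{-c}$ every reported value is exact.
\end{theorem}

The contribution is the proof, which is self-contained.
It consists of one application of Markov's inequality (Lemma~\ref{lem:estimate}), one exchange of subpaths (Lemma~\ref{lem:load}), and a count of edges.

\begin{table}[t]
\centering
\caption{Randomized combinatorial algorithms for MSRP on unweighted graphs.}\label{tab:results}
\smallskip
\begin{tabular}{cccc}
\toprule
Sources & Graph & Time & Reference \\
\midrule
$1$ & undirected & $\tilde{O}(m\sqrt{n} + n^2)$ & \cite{CC19} \\
$1$ & directed & $\tilde{O}(m\sqrt{n} + n^2)$ & \cite{CM20} \\
$\sigma$ & undirected & $\tilde{O}(m\sqrt{\sigma n} + \sigma n^2)$ & \cite{GJM20} \\
$\sigma$ & directed & $\tilde{O}(m\sqrt{\sigma n} + \sigma n^2)$ & \cite{HI26} \\
$\sigma$ & directed & $O(m\sqrt{\sigma n \log n} + \sigma n^2)$ & Theorem~\ref{thm:main} \\
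\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Subsequent algorithms.}
We know of no proof of the directed bound for general $\sigma$ other than that of~\cite{HI26}.
Harada and Terao~\cite{HT26a} give a simple deterministic $O(m\sqrt{n})$-time algorithm for a single pair of vertices, and their algorithm for two failures calls~\cite{HI26} as a black box.
In~\cite{HT26b} they solve the case $S = V$ in $O(n^3 \log n)$ time, even with real weights.

\paragraph{Fault-tolerant BFS structures.}
The closest precursor of Lemma~\ref{lem:load} is the proof by Parter and Peleg~\cite{PP13} that $O(\sqrt{\sigma}\, n^{3/2})$ edges suffice to preserve all replacement distances from $S$.
They break ties consistently and look only at the last edge of each replacement path.
They observe that this edge can be outside the original tree only if the failure lies on the original path, and that detours into one terminal with different last edges are disjoint.
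Lemma~\ref{lem:load} adapts their argument so that it refers to a quantity independent of the source and the failure, which can be estimated before any replacement path is known.
Sampled BFS trees have also been used to construct such structures, for example by Parter~\cite{Par20}.

\paragraph{Centrality and pruning.}
The fraction of shortest-path trees that contain an edge is known in network science as its \emph{salience}~\cite{GTB12}.
Our load is this quantity without normalization and with a particular rule for ties.
Estimating centrality measures from sampled roots is standard~\cite{BP07}.
Pruning a search by precomputed scores is similar in spirit to Gutman's reach-based routing~\cite{Gut04}.

\subsection{Technical Outline}

\paragraph{Outline of Algorithm \textsf{HI}.}
Consider a source $s$, a terminal $t$, and a failed edge $e = (u, v)$ on the tree path from $s$ to $t$.
The algorithm of~\cite{HI26}, which we call \textsf{HI}, builds on~\cite{GJM20} and is established in four steps.
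\begin{enumerate}
\item Logarithmically many landmark sets are sampled at decreasing rates, and their sizes are bounded by a concentration inequality.
\item The pairs $(t, e)$ are divided by $\dist(v, t)$ into a near class and logarithmically many far classes.
A hitting argument over all replacement paths gives a recurrence for each far class through the landmarks of its scale.
Near pairs obey a different recurrence.
\item The recurrences are encoded in a weighted auxiliary graph on up to $\Theta(n^2)$ vertices per source.
Its edges are counted class by class, and it is searched with Dijkstra's algorithm.
\item The auxiliary distances are shown to equal the replacement distances.
One inequality translates auxiliary paths into walks that avoid $e$, and the other is an induction.
\end{enumerate}

\paragraph{Our idea.}
Instead of asking which landmarks can serve a pair $(t, e)$, we ask which failures an edge $f = (y, t)$ can serve.
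We retain one observation from~\cite{GJM20,HI26}: a path into $t$ with at most $\dist(v, t)$ edges is too short to contain $e$.
Suppose that the replacement path ends with $f$.
By the observation, the failure does not affect the routes to $t$ from the last $\dist(v, t)$ vertices before $t$ on this path.
With consistent tie-breaking, all of these vertices reach $t$ through $f$ \emph{in the intact graph}.
So $f$ lies in at least $\dist(v, t)$ of the $n$ BFS trees of $G$.

An edge that lies in $\ell$ trees thus has to be offered to only $\ell + 1$ failures per source.
Since the trees have fewer than $n^2$ edges in total, all the searches for one source cost $O(n^2)$ together.
Computing the counts exactly would take $n$ runs of BFS, but overestimates suffice.
A sample of $K$ trees provides them, at the price of $O((n/K) \log n)$ further offers per edge and source.
Balancing $Km$ against $\sigma m (n/K) \log n$ gives the theorem.

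In this argument one sample of fixed size replaces step~(1), and the probabilistic part never mentions a path or a failure.
The classes and recurrences of step~(2) and the graph of step~(3) are absent.
Step~(4) reduces to two inclusions, because each search runs in a subgraph of $G \setminus e$ that contains a BFS tree of $G \setminus e$.

\section{Preliminaries}

\subsection{Notation}

As in~\cite{HI26}, $G$ is simple, so $m \le n^2$.
We assume $n \ge 2$ and $\sigma \ge 1$, fix the constant $c > 0$, and take logarithms to base $2$.
We write $\dist_H$ for distance in a graph $H$, with the value $\infty$ for unreachable pairs, and abbreviate $\dist_G$ to $\dist$.
A path $P$ has $|P|$ edges, and $P[x, y]$ is its subpath from $x$ to $y$.
Subgraphs of $G$ are identified with their edge sets.

Fix any total order $\preceq$ on $E$.
The \emph{BFS tree} of a subgraph $H$ with root $x$ is defined by the following rule:
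\begin{quote}
for each $t \ne x$ reachable from $x$ in $H$, take the $\preceq$-smallest edge that is the last edge of a shortest $x$--$t$ path in $H$.
\end{quote}
It is found in linear time by computing the distances from $x$ and then scanning the edges once.
Let $T_x$ be the BFS tree of $G$ with root $x$, and let $\pi(x, t)$ be its path from $x$ to $t$.
Writing $e \in \pi(x, t)$ implies that this path exists.
Let $T_{s,e}$ be the BFS tree of $G \setminus e$ with root $s$.

\subsection{Loads and Their Estimates}

\begin{definition}[load]
The \emph{load} of an edge $f$ is $\load(f) = |\{x \in V : f \in T_x\}|$.
\end{definition}

Set $L = (c + 2) \log n$ and $K = \lceil \sqrt{\sigma n L}\, \rceil$.
Draw roots $r_1, \dots, r_K$ from $V$ uniformly and independently.
For each edge $f$, let $X_f$ be the number of indices $i$ with $f \in T_{r_i}$, and put
\begin{equation}\label{eq:est}
\est(f) = \frac{2n}{K}\,(X_f + L).
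\end{equation}

\begin{lemma}\label{lem:estimate}
With probability at least $1 - n^{-c}$, every edge $f$ has $\est(f) \ge \load(f)$.
\end{lemma}

\begin{proof}
The variable $X_f$ is binomial with parameters $K$ and $p = \load(f)/n$.
Since $1 - z \le 2^{-z}$ for $z \ge 0$, we have $\mathbb{E}[2^{-X_f}] = (1 - p/2)^K \le 2^{-pK/2}$.
By Markov's inequality,
\[
\Pr[\est(f) < \load(f)] = \Pr\bigl[2^{-X_f} > 2^{L} \cdot 2^{-pK/2}\bigr] \le 2^{-L} = n^{-c-2}.
\]
Sum this over the at most $n^2$ edges.
\end{proof}

\subsection{The Load of a Replacement Edge}

\begin{lemma}\label{lem:load}
Let $s \in V$ and $e = (u, v) \in E$.
If an edge $f = (y, t)$ is in $T_{s,e}$ but not in $T_s$, then $e \in \pi(s, t)$ and $\dist(v, t) \le \load(f)$.
\end{lemma}

\begin{proof}
Let $P$ be the $s$--$t$ path in $T_{s,e}$, which ends with $f$.
We claim that every vertex $x \ne t$ of $P$ satisfies
\begin{equation}\label{eq:exchange}
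e \notin \pi(x, t) \quad \Longrightarrow \quad f \in T_x.
\end{equation}
Suppose that $\pi(x, t)$ avoids $e$, and let $f'$ be its last edge.
Then $\pi(x, t)$ and $P[x, t]$ are both shortest $x$--$t$ paths in $G \setminus e$, so they have equal length.
Hence $P[x, t]$ is also shortest in $G$, and the rule defining $T_x$ gives $f' \preceq f$.
Likewise, $P[s, x]$ followed by $\pi(x, t)$ is a shortest $s$--$t$ path in $G \setminus e$, and the rule defining $T_{s,e}$ gives $f \preceq f'$.
Thus $f = f' \in T_x$, as claimed.

Since $f \notin T_s$, applying~\eqref{eq:exchange} to $x = s$ shows that $e \in \pi(s, t)$.
Let $j = \dist(v, t)$.
As $|P| \ge \dist(s, t) > j$, we can take the $j$ vertices that come just before $t$ on $P$.
Each such vertex $x$ has $|\pi(x, t)| \le j$, whereas a path that contains $e$ and ends at $t$ has at least $j + 1$ edges.
By~\eqref{eq:exchange}, all $j$ of their trees contain $f$.
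\end{proof}

\section{Our Algorithm}

\paragraph{The Construction of Subgraphs.}
For a source $s$ and an edge $e = (u, v)$ of $T_s$, define
\[
A_{s,e} = \{ f = (y, t) \in E : e \in \pi(s, t) \text{ and } \dist(v, t) \le \est(f) \},
\qquad
H_{s,e} = (T_s \cup A_{s,e}) \setminus e.
\]

\begin{lemma}\label{lem:correctness}
For all $s \in S$, $e \in T_s$, and $t \in V$, we have $\dist_{H_{s,e}}(s, t) \ge \dist_{G \setminus e}(s, t)$.
Equality holds if $\est(f) \ge \load(f)$ for every edge $f$.
\end{lemma}

\begin{proof}
The inequality holds because $H_{s,e} \subseteq G \setminus e$.
If no load is underestimated, then Lemma~\ref{lem:load} gives $T_{s,e} \subseteq H_{s,e}$, which implies equality.
\end{proof}

\paragraph{Algorithm and Analysis.}
The head of the $i$-th edge from the end of $\pi(s, t)$ is at distance $i - 1$ from $t$.
Hence $f = (y, t)$ belongs to $A_{s,e}$ exactly when $e$ is among the last $\lfloor \est(f) \rfloor + 1$ edges of $\pi(s, t)$.
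Algorithm~\ref{alg:msrp} builds the sets in this way.

\medskip
\begin{algorithm}[H]
\caption{MSRP by counting BFS trees}\label{alg:msrp}
\DontPrintSemicolon
Compute the BFS trees of $K$ random roots, and from them $\est(f)$ for all $f \in E$ by~\eqref{eq:est}\;
\For{each $s \in S$}{
  Compute $T_s$, report $\dist(s, \cdot)$, and start an empty list $A_{s,e}$ for each $e \in T_s$\;
  \For{each $f = (y, t) \in E$ with $t$ reachable from $s$}{
    Walk up $T_s$ from $t$ for $\lfloor \est(f) \rfloor + 1$ edges, or until $s$ is reached, and append $f$ to $A_{s,e}$ for each edge $e$ passed\;
  }
  \For{each $e \in T_s$}{
    Run BFS from $s$ in $(T_s \cup A_{s,e}) \setminus e$, and report the distances as $\dist_{G \setminus e}(s, \cdot)$\;
  }
}
\end{algorithm}

\begin{lemma}\label{lem:time}
For every choice of the roots, Algorithm~\ref{alg:msrp} takes $O(m\sqrt{\sigma n \log n} + \sigma n^2)$ time.
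\end{lemma}

\begin{proof}
The first line takes $O(K(m + n))$ time.
A tree has fewer than $n$ edges, so $\sum_f X_f \le Kn$.
Consequently, for each source $s$,
\[
\sum_{e \in T_s} |A_{s,e}| \le \sum_{f \in E} \bigl(\est(f) + 1\bigr) \le 2n^2 + \frac{2mnL}{K} + m.
\]
Building the lists costs $O(m + n)$ plus constant time per entry, and the search for $e$ costs $O(n + |A_{s,e}|)$.
One source therefore takes $O(n^2 + mnL/K)$ time, and the total is
\[
O\bigl(Km + Kn + \sigma n^2 + \sigma mnL/K\bigr).
\]
By the choice of $K$, the first and last terms are $O(m\sqrt{\sigma n \log n})$, and $Kn = O(\sigma n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:time} bounds the running time of Algorithm~\ref{alg:msrp}.
By Lemma~\ref{lem:correctness}, its values are never too small, and they are all exact on the event of Lemma~\ref{lem:estimate}, which has probability at least $1 - n^{-c}$.
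\end{proof}

\section{Concluding Remarks}

The naive algorithm, one BFS per source and failed tree edge, attains the bound of Harada and Izumi once each edge is withheld from the failures that lie beyond its estimated load.
Two questions remain.
\begin{itemize}
\item \textbf{Derandomization.}
With exact loads in place of the estimates, Algorithm~\ref{alg:msrp} is deterministic and takes $O(mn + \sigma n^2)$ time.
Whether $\tilde{O}(m\sqrt{\sigma n} + \sigma n^2)$ is possible deterministically was asked in~\cite{HI26}, and we do not settle it.
It would suffice to compute, within that time, upper bounds on the loads that sum to $\tilde{O}(m\sqrt{n/\sigma} + n^2)$.
This task concerns only the intact graph.
\item \textbf{The remaining logarithm.}
The factor $\sqrt{\log n}$ comes from the additive term $L$ in~\eqref{eq:est}.
For a single pair of vertices no such factor is needed~\cite{HT26a}.
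Can MSRP be solved in $O(m\sqrt{\sigma n} + \sigma n^2)$ time?
\end{itemize}

\paragraph{Use of AI tools.}
The proof and the text of this paper were produced by Claude (Anthropic).

\end{document}
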